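\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\soc}{soc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The Birkhoff Problem via Valuated Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 16G60, 20K27.}
\keywords{Birkhoff Problem, monomorphism category, valuated module}

\begin{abstract}
Schlegel proved, with the help of a computer, that classifying submodule embeddings over a commutative uniserial ring of length at most six is a problem about the residue field alone. We give an elementary and self-contained proof of his theorem. The machine calculations are replaced by a short argument showing that certain integer matrices are totally unimodular.
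\end{abstract}
\maketitle

\section*{Introduction}

Let $R$ be a commutative uniserial ring of length $n$ with maximal ideal $(\pi)$ and residue field $k$. The embeddings $X\subseteq Y$ of finite length $R$-modules form the monomorphism category $\cS(R)$, in which a morphism is a homomorphism $Y\to Y'$ sending $X$ into $X'$. For $R=\Z/p^n\Z$ these are the subgroups of finite abelian groups considered by Birkhoff \cite{Bir}. We refer to Kvamme \cite{Kva} for the history of the subject.

Richman and Walker \cite{RW,RW2} found the indecomposable objects of $\cS(\Z/p^n\Z)$ for $n\leq5$ by means of valuated groups. Ringel and Schmidmeier found those of $\cS(k[x]/(x^n))$ for $n\leq 6$ in \cite{RS2}, and showed in \cite{RS} that the problem is wild from $n=7$ on. Gao, K\"ulshammer, Kvamme, and Psaroudakis \cite{GKKP} compared different rings with the same residue field for $n\leq3$. The case of $\Z/p^6\Z$, known as the Birkhoff Problem, was recently settled by Schlegel \cite{Sch} through the following theorem. Put $R'=R/(\pi^{n-1})$ and let $\langle\cS(R')\rangle$ be the ideal of morphisms that factor through an object of $\cS(R')$.

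\medskip\noindent
\textbf{Theorem A.} (Schlegel; Theorem \ref{T:main}) \emph{For $n\leq6$ the category $\cS(R)/\langle\cS(R')\rangle$ is equivalent to the category of finite dimensional torsionless modules over a finite dimensional $k$-algebra $B$ which is determined by $k$ and $n$. These equivalences induce a bijection between the isomorphism classes of indecomposable objects of $\cS(R)$ and of $\cS(k[x]/(x^n))$.}
\medskip

The proof in \cite{Sch} extends a theorem of Enomoto on ideal quotients to torsion-free classes and obtains $B$ from the relative Auslander-Reiten translates of the objects of $\cS(R')$. A quiver with relations for $B$, which has 47 vertices when $n=6$, is then calculated by machine and verified in Lean. The induction also uses the number of indecomposable objects found in \cite{RS2}.

Our purpose is to prove Theorem A by hand. We keep Schlegel's idea of working in the ideal quotient, but need neither Auslander-Reiten theory nor any earlier classification. Instead we follow Richman and Walker and replace $X\subseteq Y$ by the module $X$ with the filtration $X\cap\pi^iY$. Let $\cV_m$ be the category of such \emph{valuated modules} whose filtration vanishes at step $m$. The algebra $B$ can then be written down directly, for every $n$.

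\medskip\noindent
\textbf{Theorem B.} (Theorem \ref{T:reduction}) \emph{Suppose that $\cV_{n-1}$ has an additive generator $G$. Let $U$ be the socle of $G$ and $E$ the image of $\End(G)$ in $\End_k(U)$. Then $\cS(R)/\langle\cS(R')\rangle$ is equivalent to the category of finite dimensional torsionless right modules over}
\[
B=\begin{pmatrix}E&U&U\\0&k&k\\0&0&k\end{pmatrix}.
\]

To deduce Theorem A we show that, for $n\leq6$, both $G$ and its endomorphisms are defined over $\Z[x]$. The summands of $G$ can be described by paths with at most one change of direction. Morphisms between them are the solutions of a totally unimodular system of linear equations, and therefore commute with the substitution $x\mapsto\pi$. These equations never have to be solved.

Several ingredients are not new, and are proved here only for completeness. Lemma \ref{L:heights} belongs to the theory of valuated groups \cite{RW,HRW}, see also \cite[Section 4]{Kva}. Proposition \ref{P:hooks} is a version of the classification of $\cV_5$ by Richman and Walker \cite{RW2}. The passage to a triangular matrix algebra in Section 1 is modelled on Simson's treatment of vector space categories by right peak rings \cite{Sim}. One half of Lemma \ref{L:unimodular} is the classical argument for incidence matrices of directed graphs. Homomorphisms between related tree modules over a field are studied in \cite{SK,MK}.

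\section{Valuated modules and socles}

In this section we describe what happens when one step is added to the filtration of a valuated module. The description will be used twice: in Section 2 to prove Theorem B, and in Section 3 to find additive generators.

All $R$-modules have finite length and all vector spaces have finite dimension. We write $\soc X=\{y\in X\mid \pi y=0\}$. Recall that every $R$-module is a direct sum of cyclic modules, that $R/(\pi^j)$ is self-injective, and that in a free $R/(\pi^j)$-module $F$ the elements killed by $\pi^{j-i}$ form the submodule $\pi^iF$, for $0\leq i\leq j\leq n$.

\begin{df}
Let $0\leq m\leq n$. An object of $\cV_m$ is an $R$-module $X$ with submodules
\[
X=X(0)\supseteq X(1)\supseteq\dots\supseteq X(m)=0,\qquad \pi X(i)\subseteq X(i+1).
\]
Morphisms are the $R$-linear maps that preserve the filtrations. An object $G$ is an \emph{additive generator} if every object is a direct summand of some $G^r$.
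\end{df}

By Fitting's lemma $\cV_m$ is a Krull-Schmidt category. For the rest of the section let $m<n$, and regard $\cV_m$ as a full subcategory of $\cV_{m+1}$. To $X\in\cV_{m+1}$ we attach the $k$-vector space $W_X=X(m)$, the object $\bar X=X/W_X$ of $\cV_m$, and the linear map
\[
\xi_X\colon\soc\bar X\longrightarrow W_X,\qquad y+W_X\longmapsto\pi y.
\]

\begin{lem}\label{L:extension}
\begin{itemize}
\item[(1)] For $C\in\cV_m$ and a $k$-linear map $h\colon\soc C\to W$ there is an object $X=C[h]$ of $\cV_{m+1}$ with $(\bar X,W_X,\xi_X)=(C,W,h)$.
\item[(2)] Let $X,X'\in\cV_{m+1}$. A morphism $g\colon\bar X\to\bar X'$ and a linear map $\varphi\colon W_X\to W_{X'}$ are induced by a common morphism $X\to X'$ if and only if $\varphi\xi_X=\xi_{X'}g$ on $\soc\bar X$.
\end{itemize}
In particular $C[h]$ is unique up to isomorphism.
\end{lem}

\begin{proof}
(1) Write $C=\bigoplus_jRc_j$ with $Rc_j$ of length $\ell_j$, where $1\leq\ell_j\leq m<n$. The elements $s_j=\pi^{\ell_j-1}c_j$ form a basis of $\soc C$. Take free generators $e_j$ and put
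\begin{equation}\label{eq:presentation}
X=\Big(W\oplus\bigoplus_jRe_j\Big)\Big/\sum_jR\big(\pi^{\ell_j}e_j-h(s_j)\big).
\end{equation}
If $\sum_jr_j(\pi^{\ell_j}e_j-h(s_j))$ lies in $W$, then every $r_j$ lies in $(\pi)$ because $\ell_j<n$, and so the sum is zero. Hence $W$ embeds in $X$ with quotient $C$. Let $X(i)$ be the preimage of $C(i)$ for $i\leq m$. Then $X\in\cV_{m+1}$ and $\xi_X=h$.

(2) The condition is clearly necessary. For the converse take $C=\bar X$ and $h=\xi_X$, and lift each $c_j$ to $e_j\in X$. This exhibits $X$ as a quotient of the module \eqref{eq:presentation}, and the two agree since they have the same length. Lift $g(c_j)$ to $e'_j\in X'$. Then
\[
\pi^{\ell_j}e_j'=\xi_{X'}g(s_j)=\varphi h(s_j),
\]
so $\varphi$ and $e_j\mapsto e_j'$ define a homomorphism $X\to X'$ that induces $g$. It preserves the filtrations because $g$ does.
\end{proof}

Suppose now that $G$ is an additive generator of $\cV_m$. Let $U=\soc G$ and let $E\subseteq\End_k(U)$ be the image of $\End(G)$, a finite dimensional $k$-algebra. A \emph{pair} $(H,W)$ consists of a vector space $W$ and a right $E$-submodule $H\subseteq\Hom_k(U,W)$. A morphism of pairs is a linear map $\varphi\colon W\to W'$ with $\varphi H\subseteq H'$. There is an additive functor $\Psi$ from $\cV_{m+1}$ to pairs, given by
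\[
\Psi X=(H_X,W_X),\qquad H_X=\{\xi_X\,g|_U\mid g\in\Hom(G,\bar X)\}.
\]
Given a decomposition $G=C\oplus C'$, we view linear maps on $\soc C$ as linear maps on $U$ that vanish on $\soc C'$.

\begin{prop}\label{P:pairs}
\begin{itemize}
\item[(1)] The functor $\Psi$ is full.
\item[(2)] Let $(H,W)$ be a pair, and let $H$ be generated by maps $h_j\colon\soc C_j\to W$, where $C_1,\dots,C_r$ are direct summands of $G$. Then $(H,W)=\Psi(C[h])$ for $C=\bigoplus_jC_j$ and $h=(h_1,\dots,h_r)$. In particular $\Psi$ is dense.
\item[(3)] If $X$ is indecomposable and $W_X\neq0$, then $\Psi X$ is indecomposable and $X$ is a direct summand of every $X'$ with $\Psi X'\cong\Psi X$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $\varphi\colon\Psi X\to\Psi X'$. Write $1_{\bar X}=\sum_jg_jp_j$ with $p_j\colon\bar X\to G$ and $g_j\colon G\to\bar X$. As $\varphi H_X\subseteq H_{X'}$, there are $g_j'\colon G\to\bar X'$ with $\varphi\xi_Xg_j=\xi_{X'}g_j'$ on $U$. Then $g=\sum_jg_j'p_j$ satisfies $\varphi\xi_X=\xi_{X'}g$ on $\soc\bar X$, and Lemma \ref{L:extension} (2) applies.

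(2) Every morphism $G\to C_j$ is an endomorphism of $G$ followed by the projection. Hence $H_{C[h]}=\sum_jh_jE=H$. For density take all $C_j=G$.

(3) By (1) the nonzero ring $\End(\Psi X)$ is a quotient of the local ring $\End(X)$, so it is local. Lift mutually inverse isomorphisms to morphisms $X\to X'\to X$. Their composite is the identity on $W_X$. It is therefore not nilpotent, and so it is invertible.
\end{proof}

A \emph{triple} $(H,W,V)$ is a pair $(H,W)$ together with a vector space $V\supseteq W$. A morphism of triples is a linear map $V\to V'$ that restricts to a morphism of pairs. Recall that a module is \emph{torsionless} if it embeds in a free module. We use right modules; for left modules one takes the opposite algebra.

\begin{lem}\label{L:triples}
The category of triples is equivalent to the category of finite dimensional torsionless modules over
\begin{equation}\label{eq:B}
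B=\begin{pmatrix}E&U&U\\0&k&k\\0&0&k\end{pmatrix}.
\end{equation}
\end{lem}

\begin{proof}
A $B$-module is given by an $E$-module $H$, vector spaces $W$ and $V$, an $E$-linear map $H\to\Hom_k(U,W)$, and a linear map $W\to V$. Triples correspond to the full subcategory in which both maps are injective. This subcategory is closed under submodules and direct sums, and it contains
\[
B=(E,U,U)\oplus(0,k,k)\oplus(0,0,k).
\]
So it contains all torsionless modules.

Conversely, a triple $(H,W,V)$ embeds in $(\Hom_k(U,V),V,V)$, which is a direct sum of copies of $I=(\Hom_k(U,k),k,k)$. It suffices to show that $I$ is projective. For $m=0$ we have $I=(0,k,k)$. For $m>0$ consider $P=R/(\pi^m)$ with $P(i)=\pi^iP$. This indecomposable object is a direct summand of $G$. Let $e\in E$ be the corresponding idempotent, so that $eU=\soc P\cong k$. By self-injectivity every linear map $U\to\soc P$ extends to a homomorphism $G\to P$, and the extension preserves the filtrations because $\pi^{m-i}G(i)=0$. Thus $eE=\Hom_k(U,eU)$ and $I\cong(eE,eU,eU)=eB$.
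\end{proof}

\section{Passage to monomorphism categories}

We now apply Section 1 with $m=n-1$. For an object $X\subseteq Y$ of $\cS(R)$ we regard $X$ as an object of $\cV_n$ via $X(i)=X\cap\pi^iY$. The link between the two categories is the following classical fact.

\begin{lem}\label{L:heights}
\begin{itemize}
\item[(1)] Let $X\subseteq Y$. Every homomorphism $f\colon X\to Y'$ with $f(X\cap\pi^iY)\subseteq\pi^iY'$ for all $i$ extends to $Y$.
\item[(2)] Every $X\in\cV_n$ comes from an embedding $X\subseteq Y$ with $\pi^{n-1}Y\subseteq X$.
\end{itemize}
\end{lem}

\begin{proof}
(1) We may assume $Y'=R/(\pi^j)$. Then $f$ factors through the submodule $X/(X\cap\pi^jY)$ of $Y/\pi^jY$, and $Y'$ is injective over $R/(\pi^j)$.

(2) For $1\leq j\leq n$ embed $X/X(j)$ in a free $R/(\pi^j)$-module $Y_j$. This embeds $X$ in $Y=\bigoplus_jY_j$. The image of $X(i)$ in $Y_j$ is zero for $i\geq j$ and is killed by $\pi^{j-i}$ for $i<j$. Hence $X(i)\subseteq\pi^iY$. Conversely, for $i\geq1$ an element of $X\cap\pi^iY$ has image zero in $Y_i$, so it lies in $X(i)$.

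If $\pi^{n-1}Y\not\subseteq X$, then $Y/X$ maps onto $R$, and so $Y\cong Y_0\oplus R$ with $X\subseteq Y_0$. Replacing $Y$ by $Y_0$ does not change the filtration of $X$. After finitely many such steps $\pi^{n-1}Y\subseteq X$.
\end{proof}

\begin{thm}\label{T:reduction}
Let $G$ be an additive generator of $\cV_{n-1}$ and let $B$ be the algebra \eqref{eq:B}. Then $\cS(R)/\langle\cS(R')\rangle$ is equivalent to the category of finite dimensional torsionless $B$-modules.
\end{thm}

\begin{proof}
For $X\subseteq Y$ put $V=\pi^{n-1}Y$, so that $W_X=X\cap V$. We obtain an $R$-linear functor
\[
\Phi(X\subseteq Y)=(H_X,W_X,V)
\]
from $\cS(R)$ to triples. By Lemma \ref{L:triples} it is enough to show that $\Phi$ is dense and full with kernel $\langle\cS(R')\rangle$.

By Proposition \ref{P:pairs} (2) and Lemma \ref{L:heights} (2), all triples $(H,W,W)$ occur. Any other triple is obtained by adding copies of $(0,0,k)=\Phi(0\subseteq R)$. So $\Phi$ is dense.

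Let $\varphi\colon V\to V'$ be a morphism $\Phi(X\subseteq Y)\to\Phi(X'\subseteq Y')$. By Proposition \ref{P:pairs} (1) there is a morphism $f\colon X\to X'$ in $\cV_n$ that agrees with $\varphi$ on $X\cap V$. The two maps glue to a homomorphism $X+V\to Y'$. For $i<n$ it sends
\[
(X+V)\cap\pi^iY=X(i)+V
\]
into $X'(i)+V'\subseteq\pi^iY'$. By Lemma \ref{L:heights} (1) it extends to $Y$. So $\Phi$ is full.

Finally, a morphism $\beta\colon Y\to Y'$ is killed by $\Phi$ exactly when $\pi^{n-1}\beta=0$. This holds if $\beta$ factors through $\cS(R')$. Conversely, if it holds, then $\beta$ factors through the object $\beta X\subseteq\beta Y$ of $\cS(R')$.
\end{proof}

\begin{thm}\label{T:main}
Let $n\leq6$. Then $\cS(R)/\langle\cS(R')\rangle$ is equivalent to the category of finite dimensional torsionless modules over a finite dimensional $k$-algebra $B$ which is determined by $k$ and $n$. These equivalences induce a bijection between the isomorphism classes of indecomposable objects of $\cS(R)$ and of $\cS(k[x]/(x^n))$.
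\end{thm}

The proof uses two facts, C1 and C2, which are established in Section 3. We put $\Lambda=\Z[x]/(x^n)$ and make $R$ a $\Lambda$-algebra by $x\mapsto\pi$.

\begin{proof}
In Section 3 we construct a filtered $\Lambda$-module $L$, depending only on $n$, with the following properties. Here $N=\{y\in L\mid xy=0\}$, and $\End(L)$ consists of the $\Lambda$-linear maps that preserve the filtration.
\begin{itemize}
\item[(C1)] The object $G=L\otimes_\Lambda R$ is an additive generator of $\cV_{n-1}$.
\item[(C2)] The natural maps $N\otimes_\Z k\to\soc G$ and $\End(L)\otimes_\Lambda R\to\End(G)$ are bijective.
\end{itemize}
By C1 we can apply Theorem \ref{T:reduction}. By C2 we have $U=N\otimes_\Z k$, and $E$ is the $k$-span of the maps $f|_N\otimes1$ with $f\in\End(L)$. Hence $B$ is determined by $k$ and $n$.

An indecomposable object of $\cS(R)$ lies in $\cS(R/(\pi^j))\setminus\cS(R/(\pi^{j-1}))$ for exactly one $j\in\{1,\dots,n\}$. By the Krull-Schmidt property, the isomorphism classes of these objects are those of the indecomposable objects of $\cS(R/(\pi^j))/\langle\cS(R/(\pi^{j-1}))\rangle$. The bijection now follows from the first assertion, applied to $R/(\pi^j)$ and $k[x]/(x^j)$ for each $j$.
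\end{proof}

\begin{rem}
For $R=\Z/p^6\Z$ the theorem reduces the Birkhoff Problem to the classification for $\mathbb{F}_p[x]/(x^6)$ in \cite{RS2}, exactly as in \cite{Sch}.
\end{rem}

\section{Computations over the integers}

It remains to construct $L$ and to verify C1 and C2. By a \emph{lattice} we mean a $\Lambda$-module that is free of finite rank over $\Z$.

\begin{lem}\label{L:exact}
The functor $-\otimes_\Lambda R$ preserves short exact sequences of lattices. Consequently it preserves the kernel of any homomorphism of lattices whose cokernel is torsion-free over $\Z$.
\end{lem}

\begin{proof}
The free resolution of $\Z=\Lambda/(x)$ starts with $\Lambda\xrightarrow{x^{n-1}}\Lambda\xrightarrow{x}\Lambda$. The annihilator of $\pi$ in $R$ is $(\pi^{n-1})$, so $\Tor_1^\Lambda(\Z,R)=0$. In any lattice the kernels of the powers of $x$ form a filtration whose factors are direct sums of copies of $\Lambda/(x)$. Hence $\Tor_1^\Lambda(-,R)$ vanishes on lattices, which gives the first claim. In the second claim the kernel, image and cokernel are lattices, so we apply the first claim twice.
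\end{proof}

\begin{df}
A \emph{labelled quiver} $\Gamma$ is a finite quiver without multiple arrows in which every vertex $a$ has a label $v(a)\in\{0,\dots,n-1\}$, such that $v(a)<v(b)$ for every arrow $a\to b$.
\begin{itemize}
\item[(1)] It is \emph{converging} if at most one arrow starts at each vertex, and \emph{diverging} if at most one arrow ends at each vertex.
\item[(2)] It is a \emph{pole} if it is a directed path, possibly with a single vertex.
\item[(3)] It is a \emph{hook} if it is a pole, or a union of two poles that share only their first vertex or only their last vertex.
\end{itemize}
\end{df}

Every hook is converging or diverging, and there are only finitely many hooks up to isomorphism. Let $L_\Gamma$ be the lattice with the vertices of $\Gamma$ as a $\Z$-basis and with
\[
xa=\sum_{a\to b}b.
\]
These equations are defining relations for $L_\Gamma$ over $\Lambda$. Let $L_\Gamma(i)$ be spanned by the vertices with label at least $i$, and put
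\[
M_\Gamma=L_\Gamma\otimes_\Lambda R,\qquad M_\Gamma(i)=L_\Gamma(i)\otimes_\Lambda R.
\]
By Lemma \ref{L:exact} this is a valuated module, and the vertices with label $i$ form a $k$-basis of $M_\Gamma(i)/M_\Gamma(i+1)$. We define
\[
L=\bigoplus_\Gamma L_\Gamma,\qquad\text{where $\Gamma$ runs through the hooks with all labels less than $n-1$.}
\]

We begin with C2, for which no bound on $n$ is needed.

\begin{lem}\label{L:unimodular}
Suppose that each of $\Gamma$ and $\Gamma'$ is converging or diverging. Then the natural map
\[
\Hom(L_\Gamma,L_{\Gamma'})\otimes_\Lambda R\longrightarrow\Hom(M_\Gamma,M_{\Gamma'})
\]
between the modules of filtration preserving homomorphisms is bijective.
\end{lem}

\begin{proof}
A morphism is given by the images $y_a$ of the vertices $a$ of $\Gamma$. Thus $\Hom(L_\Gamma,L_{\Gamma'})$ is the kernel of
\[
\delta\colon\bigoplus_aL_{\Gamma'}(v(a))\longrightarrow\bigoplus_aL_{\Gamma'},\qquad(y_a)_a\longmapsto\Big(xy_a-\sum_{a\to b}y_b\Big)_a,
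\]
and $\Hom(M_\Gamma,M_{\Gamma'})$ is the kernel of $\delta\otimes_\Lambda R$. We show that the integer matrix of $\delta$ is \emph{totally unimodular}, that is, all its minors are $0$ or $\pm1$. Its cokernel is then torsion-free by the Smith normal form, and Lemma \ref{L:exact} finishes the proof.

Rows and columns are indexed by pairs $(a,a')$ of vertices of $\Gamma$ and $\Gamma'$. The column $(a,a')$ has an entry $+1$ in row $(a,b')$ for each arrow $a'\to b'$, an entry $-1$ in row $(c,a')$ for each arrow $c\to a$, and zeros elsewhere. Therefore:
\begin{itemize}
\item[--] $+1$ occurs at most once in each column if $\Gamma'$ is converging, and at most once in each row if $\Gamma'$ is diverging;
\item[--] $-1$ occurs at most once in each row if $\Gamma$ is converging, and at most once in each column if $\Gamma$ is diverging.
\end{itemize}
Suppose that $\Delta$ is a smallest square submatrix with $\det\Delta\notin\{0,\pm1\}$. By Laplace expansion, every row and every column of $\Delta$ has at least two nonzero entries.

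If one quiver is converging and the other is diverging, then all columns or all rows of $\Delta$ contain exactly one $+1$ and one $-1$. So $\det\Delta=0$, a contradiction.

Otherwise give $(a,a')$ the weight $v(a)+v(a')$. The row of an entry $+1$ is heavier than its column, and the row of an entry $-1$ is lighter than its column. If both quivers are converging, then every column of $\Delta$ contains a $-1$ and every row contains a $+1$. So among the rows and columns of $\Delta$ there is no lightest one, which is absurd. If both are diverging, then in the same way there is no heaviest one.
\end{proof}

Summing over all pairs of hooks gives $\End(L)\otimes_\Lambda R\cong\End(G)$. Taking for $\Gamma$ a single vertex with label $0$ gives $N\otimes_\Z k=N\otimes_\Lambda R\cong\soc G$. This proves C2. For C1 we need two examples.

\begin{exa}\label{E:poles}
We name a pole by its labels $\alpha=\alpha_1\dots\alpha_r$ in decreasing order. The module $M_\alpha$ is cyclic of length $r$, and the sink spans its socle. For $\beta=\beta_1\dots\beta_s$ write $\alpha\leq\beta$ if $r\leq s$ and $\alpha_i\leq\beta_i$ for all $i\leq r$. In this case sending the vertex $\alpha_i$ to the vertex $\beta_i$ defines a morphism $M_\alpha\to M_\beta$ that maps sink to sink. The fifteen poles with labels at most $3$ lie in two chains
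\begin{equation}\label{eq:chains}
\begin{gathered}
0<1<\mathbf{2}<\mathbf{3}<\mathbf{30}<\mathbf{31}<\mathbf{32}<320<321<3210,\\
\mathbf{10}<\mathbf{20}<\mathbf{21}<\mathbf{210}<\mathbf{310}.
\end{gathered}
\end{equation}
We call the ten poles in bold type the \emph{middle} poles. Among the poles with labels at most $2$, only $2$ and $10$ are incomparable.
\end{exa}

\begin{exa}\label{E:T}
Let $T$ be the valuated module of the hook $1\leftarrow0\to2\to3$. It has generators $t_0,\dots,t_3$, indexed by their labels, with relations
\[
\pi t_0=t_1+t_2,\qquad\pi t_2=t_3,\qquad\pi t_1=\pi t_3=0.
\]
As a module $T=Rt_0\oplus Rt_1$, and the sinks $t_3,t_1$ form a basis of its socle. Replacing $t_1$ by $t_1+t_2$ shows that $T$ is also the valuated module of the hook $0\to1\to3\leftarrow2$. Write $p_i$ for the vertex with label $i$ of a pole. There are morphisms
\[
\begin{array}{lll}
M_{32}\to T,&\quad M_{310}\to T,&\quad M_1\to T,\\
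p_2\mapsto t_2,&\quad p_0\mapsto t_0,&\quad p_1\mapsto t_1,
\end{array}
\]
which send the sink to $t_3$, $t_3$ and $t_1$, respectively. There are also morphisms from $T$ to $M_{320}$, $M_{10}$ and $M_2$, which send $(t_0,t_1,t_2,t_3)$ to
\[
(p_0,0,p_2,p_3),\qquad(p_0,p_1,0,0),\qquad(0,p_2,-p_2,0),
\]
respectively.
\end{exa}

The next result gives C1 and so completes the proof of Theorem \ref{T:main}. It is the only place where the bound $n\leq6$ enters.

\begin{prop}\label{P:hooks}
Let $m\leq\min(5,n)$. Every indecomposable object of $\cV_m$ is a direct summand of $M_\Gamma$ for a hook $\Gamma$ with labels less than $m$. For $m\leq3$ the poles suffice, and for $m=4$ the poles and $T$ suffice.
\end{prop}

\begin{proof}
The case $m=0$ is trivial, and we pass from $m\leq4$ to $m+1$. By induction, the direct sum of the $M_\alpha$ with labels less than $m$, together with $T$ if $m=4$, is an additive generator of $\cV_m$. We use it to form the functor $\Psi$. Let $X\in\cV_{m+1}$ be indecomposable and not in $\cV_m$. Then $(H,W)=\Psi X$ is indecomposable by Proposition \ref{P:pairs} (3).

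The module $H$ is the direct sum of its components on the summands of the generator. Evaluating at the sinks, we identify the component on $M_\alpha$ with a subspace $W_\alpha\subseteq W$. For $m=4$ we identify the component on $T$ with a subspace $J\subseteq W\times W$ via $h\mapsto(h(t_3),h(t_1))$. By Example \ref{E:poles} we have $W_\beta\subseteq W_\alpha$ for $\alpha\leq\beta$.

We will find a basis of $W$ and generators $h_j\colon\soc C_j\to W$ of $H$, with each $C_j$ equal to some $M_\alpha$ or to $T$, that send every sink to a basis vector or to zero. Form a labelled quiver $\Gamma$ from the disjoint union of the quivers of the $C_j$ by adding the basis vectors as vertices with label $m$, and an arrow from each sink to its image if that is nonzero. Then $M_\Gamma\cong(\bigoplus_jC_j)[(h_j)_j]$ by the uniqueness in Lemma \ref{L:extension}. So $X$ is a direct summand of $M_\Gamma$ by Proposition \ref{P:pairs} (2) and (3), and we only have to identify $\Gamma$.

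\emph{Step 1: $\dim W=1$ and $H$ is generated by the $W_\alpha$.} Let $W=kw$. Then $H$ is generated by the elements $w\in W_\alpha$, where $\alpha$ is maximal with $W_\alpha\neq0$. These poles are pairwise incomparable, so by \eqref{eq:chains} there are at most two. Hence $\Gamma$ is a converging hook. It is a pole if $m\leq2$, and it is a pole or $0\to1\to3\leftarrow2$ if $m=3$. The latter hook gives $T$.

\emph{Step 2: $m\leq3$.} For any two chains of subspaces of a vector space there is a basis such that each of the subspaces is spanned by basis vectors. By \eqref{eq:chains} this applies to the $W_\alpha$. Since $(H,W)$ is indecomposable, we get $\dim W=1$, and Step 1 applies.

\emph{Step 3: $m=4$.} Let $D_1$ and $D_2$ be the images of $J$ under the two projections, and let
\[
K_1=\{w\mid(w,0)\in J\},\qquad K_2=\{w\mid(0,w)\in J\}.
\]
Then $J/(K_1\times K_2)$ is the graph of an isomorphism $D_1/K_1\to D_2/K_2$. Composing with the six morphisms of Example \ref{E:T} gives
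\begin{equation}\label{eq:sandwich}
W_{320}\subseteq K_1\subseteq D_1\subseteq W_\alpha\subseteq K_2\subseteq D_2\subseteq W_1\qquad\text{for every middle pole }\alpha.
\end{equation}
The corresponding inclusions hold for every submodule of $H$ as well.

The spaces $K_1$, $D_1$ and $W_\alpha$ with $\alpha\neq0,1$ lie in two chains of subspaces of $K_2$. Choose a basis of $K_2$ adapted to both. Let $a_1,\dots,a_r$ be the basis vectors in $D_1\setminus K_1$, and choose $b_j$ with $(a_j,b_j)\in J$. The $b_j$ extend our basis to one of $D_2$. Extend it further to $W_1$, then to $W_0$, then to $W$. Now $K_1$, $K_2$ and all $W_\alpha$ are spanned by basis vectors, and
\[
J=(K_1\times K_2)\oplus\bigoplus_jk(a_j,b_j).
\]
So $(H,W)$ decomposes along the planes $ka_j\oplus kb_j$ and the lines through the other basis vectors. As it is indecomposable, either $r=1$ and $W=ka_1\oplus kb_1$, or $r=0$ and $W=kw$.

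Suppose that $r=0$, $K_1=W_{320}$ and $K_2=W_2+W_{10}$. By \eqref{eq:sandwich} the submodule generated by the $W_\alpha$ then contains $J=K_1\times K_2$, and Step 1 applies. The three remaining cases are as follows.
\[
\begin{array}{l|c|c}
\text{case}&\text{generator in }J&\Gamma\\ \hline
r=0,\ W_{320}=0,\ K_1=W&(w,0)&1\leftarrow0\to2\to3\to4\\
r=0,\ W_2+W_{10}=0,\ K_2=W&(0,w)&4\leftarrow1\leftarrow0\to2\to3\\
r=1&(a_1,b_1)&4\leftarrow1\leftarrow0\to2\to3\to4
\end{array}
\]
In the last case $K_1=0$, $D_1=K_2=ka_1$ and $D_2=W$. In each case \eqref{eq:sandwich} determines all $W_\alpha$, and $J$ equals $W\times W$, $0\times W$ and $k(a_1,b_1)\oplus k(0,a_1)$, respectively. Applying \eqref{eq:sandwich} to the submodule generated by the listed element shows that it contains all these spaces, so it is $H$. The three quivers $\Gamma$ are diverging hooks.
\end{proof}

\begin{rem}
We close with two comparisons, neither of which is needed above. For $m=0,\dots,4$ the last proof produces $1,2,4,9,29$ hooks. Adding one each time for the triple $(0,0,k)$ and forming partial sums gives $2,5,10,20,50$. These are the known numbers of indecomposable objects of $\cS(k[x]/(x^n))$ for $n=1,\dots,5$, see \cite{RS2}.

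For $n=4$ we may take for $G$ in Theorem \ref{T:reduction} the direct sum of the seven $M_\alpha$ with labels at most $2$. A morphism $M_\alpha\to M_\beta$ that is nonzero on the socle is injective, which forces $\alpha\leq\beta$. So $B$ is the incidence algebra of the poset
\[
\begin{tikzcd}[row sep=tiny,column sep=small]
&&&&2\arrow[dr]&&&\\
\bullet\arrow[r]&\bullet\arrow[r]&0\arrow[r]&1\arrow[ur]\arrow[dr]&&20\arrow[r]&21\arrow[r]&210.\\
&&&&10\arrow[ur]&&&
\end{tikzcd}
\]
This is the quiver with one commutative square that was computed in \cite[Section 3]{Sch}.
\end{rem}

\end{document}
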